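\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\mldim}{dim_{ML}}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\sdim}{dim_{\ast}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}

\title[A characterization of the Hausdorff dimension]{A characterization of the Hausdorff dimension and the exact range of bilipschitz invariant dimensions}
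\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a solution to Fraser's problem of characterizing the Hausdorff dimension by natural properties. For every $n$, it is the only monotone, Lipschitz stable dimension on the compact subsets of $\R^n$ that takes the usual value on strongly separated self-similar sets, and that depends only on the similarity ratios also when such a set has infinitely many pieces. None of these assumptions can be dropped. The key result is that for $0<s\le n$ a compact set has zero $s$-dimensional Hausdorff measure if and only if it is covered by a Lipschitz image of such a self-similar set in $\R^n$ whose ratios satisfy $\sum_i r_i^s<1$.

In contrast, all the properties proposed earlier remain insufficient even together with the product inequalities and the Marstrand--Mattila projection formula. We also determine, for every compact subset of $\R^n$, all the values that a normalized, monotone, bilipschitz invariant dimension can take on it. This completes a theorem of Balka and Keleti.
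\end{abstract}

\maketitle

\section{Introduction}

Fractal geometry works with many dimensions, from the Hausdorff, box and packing dimensions to the Assouad-type and intermediate ones. It is natural to ask how far such a notion is determined by its formal properties. Let $\iK(\R^n)$ be the space of non-empty compact subsets of $\R^n$ with the Hausdorff metric. Balka and Keleti \cite{BK2} considered the following properties of a function $D\colon\iK(\R^n)\to[0,n]$:
\begin{enumerate}
\item\label{i:norm} normalization: $D$ equals the similarity dimension on finitely generated self-similar sets with the strong separation condition (SSC),
\item\label{i:mon} monotonicity: $D(A)\le D(B)$ whenever $A\su B$,
\item stability under finite unions,
\item\label{i:bilip} bilipschitz invariance,
\item\label{i:lip} Lipschitz stability: Lipschitz maps $\R^n\to\R^n$ do not increase $D$,
\item\label{i:sigma} $\sigma$-stability, that is, stability under countable unions,
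\item Borel measurability on $\iK(\R^n)$,
\item\label{i:holder} H\"older stability: for $0<\alpha\le 1$, an $\alpha$-H\"older map $\R^n\to\R^n$ multiplies $D$ by at most $1/\alpha$.
\end{enumerate}
The Hausdorff dimension $\hdim$ has all of them. The central problem of the subject, recorded as \cite[Problem~1.3]{BK2}, is the following.

\begin{problem}[Fraser]\label{p:Fraser}
Find natural properties that together single out the Hausdorff dimension.
\end{problem}

One inequality is known. By \cite{BK1}, properties \eqref{i:norm}, \eqref{i:mon} and \eqref{i:lip} force $D$ to lie between the Hausdorff and the upper box dimensions, and \eqref{i:sigma} lowers the upper bound to the packing dimension $\pdim$. The results about the other inequality have been negative. The diameter restricted Hausdorff dimensions of \cite{BK2} are continuum many dimensions with properties (1)--(7). It is also reported there that Siqi Wang combined them to get a dimension other than $\hdim$ with properties (1)--(8).

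We solve Problem~\ref{p:Fraser} by letting self-similar sets have infinitely many pieces, in the mildest way compatible with compactness.

\begin{defi}\label{d:inf}
A set $S\in\iK(\R^n)$ is an \emph{infinitely generated self-similar set with the SSC} if there are a point $p$ and similarities $f_1,f_2,\dots$ with ratios $r_i\in(0,1)$ such that
\begin{equation*}
S=\{p\}\cup\bigcup_{i=1}^\infty f_i(S),
\end{equation*}
the union is disjoint, and $f_i(S)\to\{p\}$ in $\iK(\R^n)$. Its \emph{similarity dimension} is $\inf\{s\ge0:\sum_i r_i^s\le1\}$.
\end{defi}

Two finitely generated self-similar sets with the SSC and the same ratios are bilipschitz equivalent. So no reasonable dimension of such a set depends on where its pieces are placed. Our new property asks the same for infinitely many pieces:
\begin{enumerate}\setcounter{enumi}{8}
\item\label{i:ratio} ratio invariance: $D(S)=D(S')$ whenever $S$ and $S'$ are infinitely generated self-similar sets with the SSC that have the same sequence of ratios.
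\end{enumerate}
This property prescribes no values, and it mentions neither covers nor measures. It is classical that the Hausdorff dimension has it, whereas the box and packing dimensions depend on the position of the pieces, see Mauldin and Urba\'nski \cite{MU}, and also \cite{BF}.

\begin{theorem}\label{t:main}
For every positive integer $n$ and every $D\colon\iK(\R^n)\to[0,n]$ the following are equivalent.
\begin{enumerate}[(i)]
\item $D$ is the Hausdorff dimension.
\item $D$ is monotone and Lipschitz stable, and it equals the similarity dimension on all finitely or infinitely generated self-similar sets with the SSC.
\item $D$ has properties \eqref{i:norm}, \eqref{i:mon}, \eqref{i:lip} and \eqref{i:ratio}.
\end{enumerate}
\end{theorem}

None of the four properties in (iii) can be omitted, and \eqref{i:lip} cannot be weakened to \eqref{i:bilip}, see Remark~\ref{r:indep}. Theorem~\ref{t:allsets} extends the characterization to arbitrary subsets of $\R^n$.

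By \cite{BK1}, a compact set $K$ is a Lipschitz image of a finitely generated self-similar set $S$ with the SSC if $\ubdim K<\hdim S$, and clearly $\ubdim K\le\hdim S$ is necessary. Theorem~\ref{t:main} rests on the following sharp counterpart, in which Hausdorff measure replaces the upper box dimension $\ubdim$.

\begin{theorem}\label{t:cover}
Let $0<s\le n$ and $K\in\iK(\R^n)$. Then $\iH^s(K)=0$ if and only if $K\su g(S)$ for a Lipschitz map $g\colon\R^n\to\R^n$ and an infinitely generated self-similar set $S\su\R^n$ with the SSC whose ratios satisfy $\sum_i r_i^s<1$.
\end{theorem}

The difficulty is that $K$ may look like a full cube through arbitrarily many consecutive scales, so there is no obvious room in $\R^n$ for pulling its parts apart. We make room using optimal transport.

Next we strengthen the negative results of Balka--Keleti and Wang. In particular, \eqref{i:ratio} cannot be replaced by prescribing $D$ on countably many compact sets.

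\begin{theorem}\label{t:fake}
Let $K_1,K_2,\dots$ be non-empty compact subsets of Euclidean spaces. There is a dimension $\sdim$, defined on all subsets of all Euclidean spaces, such that
\begin{enumerate}[(i)]
\item it has properties (1)--(8), and every set lies in a $G_\delta$ set of equal dimension;
\item $\sdim K_i=\hdim K_i$ for all $i$;
\item $\sdim A+\sdim B\le\sdim(A\times B)\le\sdim A+\pdim B$ for all non-empty compact sets $A$ and $B$;
\item if $K\in\iK(\R^n)$ and $1\le d<n$, then the orthogonal projection $\pi_V$ onto almost every $d$-dimensional subspace $V$ satisfies $\sdim\pi_V(K)=\min\{d,\sdim K\}$;
\item for every $n$ there is a $K\in\iK(\R^n)$ with $\hdim K=0$ and $\sdim K=n$.
\end{enumerate}
\end{theorem}

Finally, consider the weaker assumption
\begin{itemize}
\item[$(\star)$] $D$ has properties \eqref{i:mon} and \eqref{i:bilip}, and \eqref{i:norm} holds for homogeneous sets.
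\end{itemize}
Answering a question of Rutar, Balka and Keleti \cite[Theorem~1.2]{BK2} proved that such a $D$ is at least the modified lower dimension $\mldim$. They also proved that it is at most the Assouad dimension $\adim$ if $n=1$, but not necessarily if $n>1$. For $n>1$ they obtained $D(K)\le\adim K$ when $\adim K<1$. We find all possible values for every $n$ and $K$. We also show that normalizing on infinite systems with the open set condition (OSC) lowers the upper bound to $\hdim$, for every $n$. See Section~\ref{s:prel} for the definitions.

\begin{theorem}\label{t:bilip}
Let $K\in\iK(\R^n)$.
\begin{enumerate}[(a)]
\item As $D\colon\iK(\R^n)\to[0,n]$ runs over the functions satisfying $(\star)$, the set of values $D(K)$ is
\begin{equation*}
\begin{cases}
[\mldim K,\adim K]&\text{if $K$ is uniformly disconnected},\\
[\mldim K,n]&\text{otherwise}.
\end{cases}
\end{equation*}
\item Let $D$ run over the monotone, bilipschitz invariant functions on the bounded subsets of $\R^n$ that equal the similarity dimension on the limit set of every finite or infinite system with the OSC. Then the set of values $D(K)$ is $[\mldim K,\hdim K]$.
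\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}
Section~\ref{s:prel} collects definitions and known results. We prove Theorem~\ref{t:cover} in Section~\ref{s:cover} and deduce the characterizations of the Hausdorff dimension in Section~\ref{s:char}. Theorems~\ref{t:fake} and~\ref{t:bilip} are proved in Sections~\ref{s:fake} and~\ref{s:bilip}, each of which can be read right after Section~\ref{s:prel}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $\lambda$ for Lebesgue measure, $\iH^s$ for Hausdorff measure and $B(x,r)$ for closed balls. Cubes are closed and axis-parallel. The side length of a cube $Q$ is $\ell(Q)$, and $\varphi_Q$ is the map $x\mapsto\ell(Q)x+a$ that takes $[0,1]^n$ onto $Q$. A dyadic cube has \emph{level} $m$ if its side length is $2^{-m}$. For the classical dimensions see \cite{Ma}, and for the Assouad-type dimensions see \cite{F}. A set is \emph{uniformly disconnected} if it is bilipschitz equivalent to an ultrametric space.

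\subsection{Self-similar sets}
A \emph{system} is a non-empty, finite or countably infinite family of similarities $f_i$ of $\R^n$ such that their ratios satisfy $\sup_i r_i<1$ and the points $f_i(0)$ form a bounded set. Its similarity dimension is $\inf\{s\ge0:\sum_i r_i^s\le1\}$. Its \emph{limit set} $J$ consists of all the points $\lim_k f_{i_1}\circ\dots\circ f_{i_k}(0)$. This set is bounded and $J=\bigcup_i f_i(J)$.

The system has the \emph{SSC} if there is a non-empty compact set $X$ such that the sets $f_i(X)$ are pairwise disjoint subsets of $X$; then $J\su X$. It has the \emph{OSC} if the same holds with a non-empty bounded open set $X$. Finitely generated self-similar sets are the limit sets of finite systems, and they are \emph{homogeneous} if all the ratios are equal. The next lemma is standard, cf.~\cite{MU}.

\begin{lemma}\label{l:ss}
Let $(f_i)$ be a system with the SSC or the OSC, with limit set $J$ and similarity dimension $t$.
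\begin{enumerate}[(i)]
\item If $\sum_i r_i^s<1$ then $\iH^s(J)=0$. Moreover,
\begin{equation*}
\hdim J=\sup\{\mldim F: F\su J\text{ is compact}\}=t.
\end{equation*}
\item If the maps $f_i$ generate $S$ as in Definition~\ref{d:inf}, then $J\su S$ and $S\setminus J$ is countable. Hence $\mldim S=\hdim S=t$.
\item If the system is infinite, $X$ witnesses the SSC, and the sets $f_i(X)$ converge to a point $p\notin\bigcup_i f_i(X)$, then the closure $\overline J$ satisfies Definition~\ref{d:inf} with these maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The covers of $J$ by the sets $f_{i_1}\circ\dots\circ f_{i_k}(J)$ give the first claim and $\hdim J\le t$. The limit set of a finite subsystem is Ahlfors--David regular or a singleton, so its modified lower dimension equals its similarity dimension. The supremum of these numbers is $t$. It remains to recall that $\mldim\le\hdim$ on compact sets \cite{F}.

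(ii) The set $X=S$ witnesses the SSC, and every point of $S\setminus J$ has the form $f_{i_1}\circ\dots\circ f_{i_k}(p)$ with $k\ge0$.

(iii) Take closures in $J=\bigcup_i f_i(J)$ and use $f_i(\overline J)\su f_i(X)$.
\end{proof}

For $0<s<n$ let $\rho_s=2^{-n/s}<1/2$, and let $h_0,\dots,h_{2^n-1}$ be the homotheties of ratio $\rho_s$ centered at the vertices of $[0,1]^n$. Their limit set $C_s$ is a homogeneous self-similar set with the SSC and of dimension $s$. For a word $w=w_1\dots w_k$ we write $h_w=h_{w_1}\circ\dots\circ h_{w_k}$.

\subsection{Known lower bounds}
Recall that a Lipschitz map from a subset of $\R^n$ to $\R^n$ has a Lipschitz extension to $\R^n$. We use two results of Balka and Keleti.

\begin{theorem}[{\cite[Theorem~1.5]{BK1}}]\label{t:BKlip}
If $A,B\in\iK(\R^n)$ and $\ubdim B<\hdim A$, then $B\su g(A)$ for some Lipschitz map $g\colon\R^n\to\R^n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.1]{BK2}}]\label{t:BKml}
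If $D\colon\iK(\R^n)\to[0,n]$ satisfies $(\star)$, then $D(K)\ge\mldim K$ for all $K\in\iK(\R^n)$.
\end{theorem}

\section{Lipschitz images of infinitely generated self-similar sets}\label{s:cover}

The first lemma blows up finitely many points into sets of prescribed volume without decreasing any distance. It combines two known ideas: power diagrams with prescribed volumes exist \cite{AHA}, and the identity plus a monotone map is expanding \cite{Mi}. The proximal maps in G\'asp\'ar's recent solution \cite{Ga} of Laczkovich's problem are inverses of expanding maps of this kind.

\begin{lemma}\label{l:cells}
Let $x_1,\dots,x_q\in[0,1]^n$ be distinct and let $m_1,\dots,m_q>0$ have sum $1$. Then there are compact sets $W_1,\dots,W_q\su[0,2]^n$ such that $\lambda(W_i)=m_i$ and $\dist(W_i,W_j)\ge|x_i-x_j|$ for all $i,j$.
\end{lemma}

\begin{proof}
For $w\in\R^q$ let
\begin{equation*}
F(w)=\int_{[0,1]^n}\max_j\big(\langle x_j,y\rangle+w_j\big)\,dy-\sum_j m_jw_j .
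\end{equation*}
The function $F$ is continuous, and it does not change if the same number is added to every $w_j$. If $\max_j w_j=0$ then $F(w)\ge\sum_j m_j|w_j|$. Hence $F$ has a global minimum point $w$. Let $V_i$ be the set of those $y\in[0,1]^n$ for which the maximum in the integrand is attained at $j=i$. Since the points $x_j$ are distinct, the maximizing index is unique for almost every $y$. So dominated convergence gives
\begin{equation*}
0=\frac{\partial F}{\partial w_i}(w)=\lambda(V_i)-m_i.
\end{equation*}
If $u\in V_i$ and $v\in V_j$, then $\langle x_i-x_j,u\rangle\ge w_j-w_i\ge\langle x_i-x_j,v\rangle$. Thus $\langle x_i-x_j,u-v\rangle\ge0$, and therefore $|(x_i+u)-(x_j+v)|\ge|x_i-x_j|$. The sets $W_i=x_i+V_i$ have the required properties.
\end{proof}

The sets $W_i$ may be very thin, so they need not contain large cubes. They do contain many well separated points, and this suffices if we subdivide the cubes of our cover.

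\begin{lemma}\label{l:spread}
Let $0<s\le n$, $0<\eps<1$ and $M>0$, and let $E\su[0,1]^n$ be non-empty with $\iH^s(E)=0$. Then there are a countable cover $\iP$ of $E$ by subcubes of $[0,1]^n$ and points $y_P\in[0,2]^n$ $(P\in\iP)$ such that $\sum_{P\in\iP}\ell(P)^s<\eps$, and for all distinct $P,P'\in\iP$ we have
\begin{align}
|y_P-y_{P'}|&\ge M\big(\ell(P)+\ell(P')\big),\label{e:sep}\\
|x-x'|&\le2\sqrt n\,|y_P-y_{P'}|\qquad(x\in P,\ x'\in P').\label{e:colip}
\end{align}
If $E$ is compact then $\iP$ can be chosen to be finite.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2M$. Cover $E$ by a family $\iQ$ of non-overlapping dyadic subcubes of $[0,1]^n$ such that
\begin{equation}\label{e:small}
\sum_{Q\in\iQ}\ell(Q)^n\le\sum_{Q\in\iQ}\ell(Q)^s<\eps(2m)^{-n}.
\end{equation}
To obtain $\iQ$, start from a sufficiently economical open cover, replace each of its members by boundedly many dyadic cubes of comparable size, and keep the maximal cubes. In particular, we can take $\iQ$ to be finite if $E$ is compact. Divide each $Q\in\iQ$ into $m^n$ congruent cubes, and let $\iP$ be the family of all these cubes. Then $\sum_P\ell(P)^s=m^{n-s}\sum_Q\ell(Q)^s<\eps$.

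First assume that $\iQ$ is finite. Apply Lemma~\ref{l:cells} to the centers $x_Q$ of the cubes $Q\in\iQ$, with masses proportional to $\ell(Q)^n$. By \eqref{e:small} the resulting sets satisfy $\lambda(W_Q)>m^n(2\ell(Q))^n$, so $W_Q$ cannot be covered by $m^n$ balls of radius $\ell(Q)$. Hence we can successively choose $m^n$ points of $W_Q$ with mutual distances greater than $\ell(Q)$. Assign them bijectively to the cubes $P\in\iP$ contained in $Q$. This defines the points $y_P$.

Let $P\su Q$ and $P'\su Q'$ be distinct members of $\iP$, where $Q,Q'\in\iQ$. Then
\begin{equation}\label{e:max}
|y_P-y_{P'}|\ge\max\left\{|x_Q-x_{Q'}|,\ \frac{\ell(Q)+\ell(Q')}2\right\}.
\end{equation}
If $Q=Q'$, this holds by the choice of the points. If $Q\ne Q'$, then $|y_P-y_{P'}|\ge|x_Q-x_{Q'}|$ by Lemma~\ref{l:cells}, and $|x_Q-x_{Q'}|\ge(\ell(Q)+\ell(Q'))/2$ because the open balls inscribed in $Q$ and $Q'$ are disjoint. As $m\ge2M$, inequality \eqref{e:max} implies \eqref{e:sep}. It also implies \eqref{e:colip}, since
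\begin{equation*}
|x-x'|\le|x_Q-x_{Q'}|+\sqrt n\,\frac{\ell(Q)+\ell(Q')}2 .
\end{equation*}

If $\iQ$ is infinite, carry out this construction for its first $q$ members for every $q$. By a diagonal argument there is a subsequence of the numbers $q$ along which every $y_P\in[0,2]^n$ converges. The limits satisfy \eqref{e:sep} and \eqref{e:colip}.
\end{proof}

We now apply Lemma~\ref{l:spread} infinitely many times and place the resulting patterns in a sequence of balls shrinking to a point. Chen and Rossi \cite{CR} used such an arrangement of finite patterns to construct self-similar sets with many tangents.

\begin{theorem}\label{t:strongcover}
Let $0<s\le n$ and $0<\rho<1$, and let $E\su\R^n$ be a non-empty bounded set with $\iH^s(E)=0$. Then there are an infinite system with the SSC and with limit set $J$, and a Lipschitz map $g\colon\R^n\to\R^n$, such that the ratios $r_i$ are integer powers of $\rho$,
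\begin{equation*}
\sum_i r_i^s<1\qquad\text{and}\qquad E\su g(J).
\end{equation*}
If $E$ is compact, we can also ensure that $\overline J$ satisfies Definition~\ref{d:inf} with this system.
\end{theorem}

\begin{proof}
We may assume that $E\su[0,1]^n$. For $k\in\N$ let
\begin{equation*}
a_k=\frac{2^{-k-4}}{\sqrt n},\qquad M_k=\frac4{\rho a_k},\qquad \eps_k=\Big(\frac\rho2\Big)^s2^{-(k+3)n}.
\end{equation*}
Let $E_1=E$. If $E_k$ is defined, apply Lemma~\ref{l:spread} to $E_k$, $\eps_k$ and $M_k$ to get a cover $\iP_k$ and points $y_{k,P}$ $(P\in\iP_k)$, and let
\begin{equation*}
E_{k+1}=\bigcup_{P\in\iP_k}\varphi_P^{-1}(E_k\cap P).
\end{equation*}
This is again a non-empty $\iH^s$-null subset of $[0,1]^n$. If $E$ is compact, then by induction we can choose every $\iP_k$ to be finite, and every $E_k$ is compact.

First we define the system. Let $e$ be a unit vector, $X=B(0,1)$ and $X_k=B(2^{-k}e,2^{-k-2})$. The balls $X_k$ are pairwise disjoint subsets of $X\setminus\{0\}$ that converge to $\{0\}$. For $P\in\iP_k$ let $r_P$ be the integer power of $\rho$ for which $2\ell(P)\le r_P<2\ell(P)/\rho$, and let
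\begin{equation*}
f_{k,P}(x)=2^{-k}e+a_ky_{k,P}+r_Px.
\end{equation*}
The choice of $\eps_k$ gives $\sum_{P\in\iP_k}r_P^s<2^{-(k+3)n}$. So the sum of the $s$th powers of all the ratios is less than $1$, and $r_P<2^{-k-3}$ for $P\in\iP_k$. Since also $|a_ky_{k,P}|\le2^{-k-3}$, we have $f_{k,P}(X)\su X_k$. For distinct $P,P'\in\iP_k$, inequality \eqref{e:sep} and the choice of $M_k$ yield $a_k|y_{k,P}-y_{k,P'}|\ge2(r_P+r_{P'})$, whence
\begin{equation}\label{e:gap}
\dist\big(f_{k,P}(X),f_{k,P'}(X)\big)\ge\frac{a_k}2\,|y_{k,P}-y_{k,P'}|>0.
\end{equation}
Thus $\{f_{k,P}:k\in\N,\ P\in\iP_k\}$ is an infinite system with the SSC. Let $J$ be its limit set. If $E$ is compact, then the families $\iP_k$ are finite, so Lemma~\ref{l:ss}\,(iii) applies with $p=0$.

It remains to define $g$. For $\omega=(P_k)\in\Omega=\prod_{k=1}^\infty\iP_k$ define the points $u(\omega)\in J$ and $v(\omega)\in[0,1]^n$ by
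\begin{equation*}
\{u(\omega)\}=\bigcap_{k=1}^\infty f_{1,P_1}\circ\dots\circ f_{k,P_k}(X),\qquad
\{v(\omega)\}=\bigcap_{k=1}^\infty\varphi_{P_1}\circ\dots\circ\varphi_{P_k}([0,1]^n).
\end{equation*}
We have $E\su v(\Omega)$. Indeed, given $x_1\in E$, successively choose $P_k\in\iP_k$ containing $x_k$ and let $x_{k+1}=\varphi_{P_k}^{-1}(x_k)\in E_{k+1}$. Then $x_1=v((P_k))$.

Let $\omega=(P_j)$ and $\omega'=(P'_j)$ first differ at the index $k$. Put $L=\prod_{j<k}\ell(P_j)$ and $\delta=|y_{k,P_k}-y_{k,P'_k}|$. By \eqref{e:colip} we have
\begin{equation*}
|v(\omega)-v(\omega')|\le2\sqrt n\,L\delta.
\end{equation*}
On the other hand, \eqref{e:gap} and $r_{P_j}\ge2\ell(P_j)$ give
\begin{equation*}
|u(\omega)-u(\omega')|\ge2^{k-1}L\cdot\frac{a_k}2\,\delta=\frac{L\delta}{64\sqrt n}.
\end{equation*}
Hence $u$ is injective and $v\circ u^{-1}$ is Lipschitz on $u(\Omega)\su J$ with constant $128n$. Any Lipschitz extension $g$ of this map to $\R^n$ satisfies $E\su g(J)$.
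\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
If $\iH^s(K)=0$, apply Theorem~\ref{t:strongcover} and take $S=\overline J$. Conversely, $\sum_i r_i^s<1$ implies $\iH^s(S)=0$ by Lemma~\ref{l:ss}, and so $\iH^s(g(S))=0$.
\end{proof}

\section{Characterizations of the Hausdorff dimension}\label{s:char}

We rearrange the pieces of the set constructed above so that it fits into $C_s$. The argument is the usual construction of a prefix code from Kraft's inequality.

\begin{lemma}\label{l:kraft}
Let $0<s<n$ and let $r_1,r_2,\dots$ be integer powers of $\rho_s$ with $\sum_i r_i^s<1$. Then $C_s$ contains an infinitely generated self-similar set with the SSC whose ratios are $r_1,r_2,\dots$.
\end{lemma}

\begin{proof}
Write $r_i=\rho_s^{k_i}$ and $b=2^n$, so that $\sum_i b^{-k_i}<1$. Then $k_i\to\infty$, and we may assume that $1\le k_1\le k_2\le\cdots$. The number $t_i=\sum_{j<i}b^{-k_j}\in[0,1)$ is an integer multiple of $b^{-k_i}$. Let $w(i)$ be the word formed by the first $k_i$ digits of its terminating expansion in base $b$. The $b$-adic interval coded by $w(i)$ is $[t_i,t_{i+1})$. Therefore none of these words is a prefix of another, and they increase lexicographically.

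Consequently, the sets $h_{w(i)}(C_s)$ are pairwise disjoint. For each $k$ the first $k$ letters of $w(i)$ are eventually constant, so these sets converge to a point $p\in C_s$. Since they are disjoint and relatively open in $C_s$, none of them contains $p$. Now apply Lemma~\ref{l:ss}\,(iii) to the system $(h_{w(i)})$ and $X=C_s$.
\end{proof}

The next theorem needs no normalization.

\begin{theorem}\label{t:order}
Assume that $D\colon\iK(\R^n)\to\R$ has properties \eqref{i:mon}, \eqref{i:lip} and \eqref{i:ratio}. Then for all $K\in\iK(\R^n)$ and $0<s<n$ we have
\begin{equation*}
\hdim K<s\ \Longrightarrow\ D(K)\le D(C_s),\qquad \hdim K>s\ \Longrightarrow\ D(K)\ge D(C_s).
\end{equation*}
In particular, $\hdim A<\hdim B$ implies $D(A)\le D(B)$.
\end{theorem}

\begin{proof}
Let $\hdim K<s$. Theorem~\ref{t:strongcover} with $\rho=\rho_s$ gives an infinitely generated self-similar set $S$ with the SSC and a Lipschitz map $g$ such that $K\su g(S)$. Lemma~\ref{l:kraft} gives another such set $S'\su C_s$ with the same ratios. Using \eqref{i:mon}, \eqref{i:lip}, \eqref{i:ratio} and again \eqref{i:mon}, we obtain
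\begin{equation}\label{e:chain}
D(K)\le D(g(S))\le D(S)=D(S')\le D(C_s).
\end{equation}
If $\hdim K>s$, then by Theorem~\ref{t:BKlip} a Lipschitz image of $K$ covers $C_s$, so $D(C_s)\le D(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:ss} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then $D(C_s)=s$ for all $0<s<n$. Since $0\le D\le n$, Theorem~\ref{t:order} yields $D=\hdim$.
\end{proof}

\begin{remark}\label{r:indep}
Each of the following functions differs from $\hdim$ and has three of the four properties in Theorem~\ref{t:main}\,(iii). The zero function lacks only \eqref{i:norm}. The function that vanishes on connected sets and equals $\hdim$ on all other sets lacks only \eqref{i:mon}. The modified lower dimension lacks only \eqref{i:lip} by Lemma~\ref{l:ss}\,(ii), although it is bilipschitz invariant. The packing dimension lacks only \eqref{i:ratio}.
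\end{remark}

For dimensions defined on all sets we state ratio invariance for limit sets.

\begin{theorem}\label{t:allsets}
The Hausdorff dimension is the only function $D$ from the family of all subsets of $\R^n$ to $[0,n]$ such that
\begin{enumerate}[(i)]
\item $D$ satisfies \eqref{i:norm}, and it is monotone, Lipschitz stable and $\sigma$-stable;
\item every set $E$ is contained in a Borel set $B$ with $D(B)=D(E)$;
\item on limit sets of infinite systems with the SSC, $D$ depends only on the ratios.
\end{enumerate}
\end{theorem}

\begin{proof}
It is well known that $\hdim$ satisfies (i) and (ii), and it satisfies (iii) by Lemma~\ref{l:ss}. Let $D$ have these properties. If $E$ is non-empty and bounded and $\hdim E<s<n$, then \eqref{e:chain} holds with $E$ in place of $K$ and with the limit sets of the two systems in place of $S$ and $S'$. Hence $D(E)\le s$. By $\sigma$-stability, $D(E)\le\hdim E$ for all $E$.

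Now let $0<s<\hdim E$ and choose $B$ as in (ii). By the Besicovitch--Davies theorem \cite[Chapter~8]{Ma}, the Borel set $B$ contains a compact set $K$ with $\hdim K>s$. Theorem~\ref{t:BKlip} gives $s=D(C_s)\le D(K)\le D(B)=D(E)$.
\end{proof}

\section{A dimension that imitates the Hausdorff dimension}\label{s:fake}

For an infinite set $N\su\N$ let $\dim^N E$ be the infimum of those $s\ge0$ for which $E$ has countable covers by dyadic cubes $Q$ with levels in $N$ and with $\sum\ell(Q)^s$ arbitrarily small. This is the diameter restricted Hausdorff dimension of \cite{BK2} for the scale set $\bigcup_{m\in N}[2^{-m},2^{-m+1})$. By \cite[Proposition~3.4]{BK2} it has properties (1)--(7), it lies between $\hdim$ and $\pdim$, and every set is contained in a $G_\delta$ set of the same dimension.

Our dimension $\sdim$ is a supremum of such dimensions. We know Wang's unpublished construction only from its mention in \cite{BK2}, and it may obtain H\"older stability in a similar way. A related projection theorem, for the quasi-Hausdorff dimension, is due to Angelini and Molter \cite{AM}.

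\begin{lemma}\label{l:frostman}
Let $K\in\iK(\R^n)$ and $s\in\R$.
\begin{enumerate}[(i)]
\item If $s<\dim^N K$, then there are a probability measure $\mu$ on $K$ and a constant $C$ such that $\mu(B(x,2^{-m}))\le C2^{-ms}$ for all $x\in\R^n$ and $m\in N$.
\item If $\mu$ is a probability measure on $K$ and $\sup_{m\in N}2^{ms}\mu(B(x,2^{-m}))<\infty$ for $\mu$-almost every $x$, then $\dim^N K\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $s>0$. For (i) we run Frostman's construction \cite[Theorem~8.8]{Ma} on the levels in $N$. Given $m\in N$, spread mass $2^{-ms}$ uniformly on each cube of level $m$ that meets $K$. Go through the smaller levels in $N$ in decreasing order, and whenever the mass of a cube $Q$ exceeds $\ell(Q)^s$, scale it down to this value. At the end $K$ is covered by non-overlapping cubes $Q$ with levels in $N$ and of mass exactly $\ell(Q)^s$. Since $s<\dim^N K$, the total mass is bounded away from zero independently of $m$. Normalize and take a weak limit along a subsequence.

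For (ii) choose a Borel set $F\su K$ with $\mu(F)>0$ on which the supremum is bounded. Then $\mu(F\cap Q)\le C\ell(Q)^s$ for every dyadic cube $Q$ with level in $N$. So every cover of $K$ by such cubes satisfies $\sum\ell(Q)^s\ge\mu(F)/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fake}]
Let $g_1=1$ and suppose that $g_k$ is defined. For each $i\le k$ choose a finite cover $\iQ_{i,k}$ of $K_i$ by dyadic cubes of levels greater than $k^2g_k$ such that
\begin{equation}\label{e:Qik}
\sum_{Q\in\iQ_{i,k}}\ell(Q)^{\hdim K_i+1/k}<\frac1k.
\end{equation}
Choose an integer $g_{k+1}$ such that all these levels are less than $g_{k+1}/k$. In particular, $g_{k+1}>k^3g_k$. Define
\begin{equation*}
N_j=\N\setminus\bigcup_{k=1}^\infty\Big[\frac{g_k}j,\ jkg_k\Big]\quad(j\in\N),\qquad \sdim E=\sup_j\dim^{N_j}E.
\end{equation*}
For $k\ge j$ the set $N_j$ contains every integer in $(k^2g_k,g_{k+1}/k)$, so it contains all the levels used in $\iQ_{i,k}$. Hence $N_j$ is infinite, and \eqref{e:Qik} gives (ii). The sets $N_j$ decrease, so $\dim^{N_j}$ is non-decreasing in $j$. For all $j,T\in\N$ the definition yields
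\begin{equation}\label{e:window}
m\in N_{jT}\ \Longrightarrow\ \N\cap[m/T,m]\su N_j.
\end{equation}

(i) Properties (1)--(7), the existence of $G_\delta$ hulls and the bound $\sdim\le\pdim$ pass to the countable supremum. Let $f$ be $\alpha$-H\"older and let $T\ge1/\alpha$ be an integer. The image of a cube of level $m\in N_{jT}$ is covered by boundedly many cubes of level $\lceil\alpha m\rceil$, and this level is in $N_j$ by \eqref{e:window}. Therefore $\dim^{N_j}f(E)\le\frac1\alpha\dim^{N_{jT}}E$, which proves \eqref{i:holder}.

(iii) Let $s<\sdim A$ and $t<\sdim B$. For large $j$, Lemma~\ref{l:frostman}\,(i) applies to both sets with $N=N_j$. Lemma~\ref{l:frostman}\,(ii), applied to the product of the two measures, gives $\dim^{N_j}(A\times B)\ge s+t$. For the upper bound, by $\sigma$-stability it is enough to prove that $\dim^{N_j}(A\times B')\le\dim^{N_j}A+t$ whenever $B'$ is bounded and $\ubdim B'<t$. This holds because for a cube $Q$ of level $m$ the set $Q\times B'$ is covered by $O(2^{mt})$ cubes of level $m$.

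(iv) The upper bound follows from Lipschitz stability and $\sdim\le\pdim$. For the lower bound we adapt the usual potential theoretic proof. Let $0<t<s<\min\{d,\sdim K\}$. Choose $j$ with $\dim^{N_j}K>s$, let $\mu$ be given by Lemma~\ref{l:frostman}\,(i), and choose $T\in\N$ with $d(1-1/T)\ge s$. Let $\gamma$ be the invariant probability measure on the set of $d$-dimensional subspaces, and let $\mu_V=\mu\circ\pi_V^{-1}$. By \cite[Lemma~3.11]{Ma} we have $\gamma\{V:|\pi_V(z)|\le\delta\}\le c(\delta/|z|)^d$, where $c$ depends only on $n$ and $d$. Thus for $m\in N_{jT}$ and $x\in K$,
\begin{equation*}
\int\mu_V\big(B(\pi_V(x),2^{-m})\big)\,d\gamma(V)\le\int\min\left\{1,\frac{c\,2^{-md}}{|x-y|^d}\right\}d\mu(y).
\end{equation*}
On the right-hand side, the ball $|x-y|\le2^{-m}$ contributes $O(2^{-ms})$. If $\lceil m/T\rceil\le i<m$, then $i\in N_j$ by \eqref{e:window}, so the annulus $2^{-i-1}<|x-y|\le2^{-i}$ contributes $O(2^{-is}2^{-(m-i)d})=O(2^{-ms})$. The remaining points contribute $O(2^{-md(1-1/T)})=O(2^{-ms})$. So the integral is $O(m2^{-ms})$, uniformly in $x$. By Fubini's theorem, for $\gamma$-almost every $V$ we have
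\begin{equation*}
\sum_{m\in N_{jT}}2^{mt}\mu_V\big(B(z,2^{-m})\big)<\infty\quad\text{for $\mu_V$-almost every }z.
\end{equation*}
For these $V$, Lemma~\ref{l:frostman}\,(ii) gives $\sdim\pi_V(K)\ge t$. Let $t$ tend to $\min\{d,\sdim K\}$ along a sequence.

(v) Let $I=\N\setminus\bigcup_k(g_k,kg_k]$, let $A=\{\sum_{i\in I}x_i2^{-i}:x_i\in\{0,1\}\}$, and let $K=A^n$. The set $K$ is covered by $2^{ng_k}$ cubes of level $kg_k$, so $\hdim K=0$. Let $m\in N_j$ and choose $k$ with $g_k\le m<g_{k+1}$. Then $m>jkg_k$, so at most $kg_k<m/j$ elements of $\{1,\dots,m\}$ are missing from $I$. If $\mu$ is the measure on $K$ given by independent fair digits, it follows that $\mu(B(x,2^{-m}))=O(2^{-mn(1-1/j)})$. By Lemma~\ref{l:frostman}\,(ii) we get $\dim^{N_j}K\ge n(1-1/j)$, and hence $\sdim K=n$.
\end{proof}

\begin{remark}
The other half of the projection theorem says that sets of dimension greater than $d$ have projections of positive $d$-dimensional measure. It cannot be added to Theorem~\ref{t:fake}. Indeed, if $K\in\iK(\R^n)$ and $\hdim K<\sdim K$, choose $s$ with $\hdim K+s<n<\sdim K+s$. Then $\sdim(K\times C_s)>n$ by (iii), although $\iH^n(K\times C_s)=0$.
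\end{remark}

\section{The exact range of bilipschitz invariant dimensions}\label{s:bilip}

The following lemma extends \cite[Lemma~5.11]{BK2}, which treats $t<1$. Embeddings of this kind are well known for ultrametric spaces, see Luukkainen and Movahedi-Lankarani \cite{LM}. We include the short argument.

\begin{lemma}\label{l:embed}
If $K\in\iK(\R^n)$ is uniformly disconnected and $\adim K<t<n$, then $K$ is bilipschitz equivalent to a subset of $C_t$.
\end{lemma}

\begin{proof}
Let $d$ be an ultrametric on $K$ that is bounded by $1$ and bilipschitz equivalent to the Euclidean metric. Let $\theta=\rho_t^q$, where $q\in\N$, so that $\theta^{-t}=2^{nq}$. For each $k\ge0$ the closed $d$-balls of radius $\theta^k$ partition $K$. Since $\adim K<t$, we can fix $q$ so large that for every $k$ each such ball splits into at most $2^{nq}$ balls of radius $\theta^{k+1}$. Label these smaller balls by distinct words of length $q$ over $\{0,\dots,2^n-1\}$.

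For $x\in K$ concatenate the labels of the balls that contain $x$, and let $\psi(x)\in C_t$ be the point with this address. If $\theta^{k+1}<d(x,y)\le\theta^k$, then the first $k$ labels of $x$ and $y$ agree and the next ones differ. So $|\psi(x)-\psi(y)|$ is comparable to $\theta^k$, with constants independent of $k$. Thus $\psi$ is bilipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bilip}]
In both parts the admissible functions $D$ form a convex set, and $D(K)\ge\mldim K$ by Theorem~\ref{t:BKml}. So it is enough to prove the upper bounds and to show that the endpoints are attained.

(a) If $K$ is uniformly disconnected and $\adim K<t<n$, then Lemma~\ref{l:embed} gives $D(K)\le D(C_t)=t$. This proves the upper bound. The left endpoint is attained by $\mldim$. Let $D_1$ equal $\adim$ on uniformly disconnected sets and $n$ on all other sets. Uniform disconnectedness is bilipschitz invariant, it passes to subsets, and it holds for finitely generated self-similar sets with the SSC. So $D_1$ satisfies $(\star)$, and it attains the right endpoint.

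(b) By Lemma~\ref{l:ss}\,(i), both $\hdim$ and $E\mapsto\sup\{\mldim F:F\su E\text{ is compact}\}$ are admissible, so the endpoints are attained. For the upper bound we may assume that $K\su[0,1]^n$. Let $s>\hdim K$ and
\begin{equation*}
E=[0,1]^n\cap\bigcup_{k=0}^\infty\big(2^kK+\Z^n\big).
\end{equation*}
Then $\iH^s(E)=0$, so $E$ has a cover $\iQ$ by non-overlapping dyadic subcubes of $[0,1]^n$ with $\sum_{Q\in\iQ}\ell(Q)^s<1$. The system $(\varphi_Q)_{Q\in\iQ}$ has the OSC. Let $J$ be its limit set. Since $\varphi_Q^{-1}(E\cap Q)\su E$ for every $Q\in\iQ$, we have $E\su\bigcup_Q\varphi_Q(E)$. Iterating this inclusion gives $K\su E\su J$. Hence $D(K)\le D(J)\le s$.
\end{proof}

\begin{remark}
The limit sets in (b) need not be compact, and their pieces may touch. For $n>1$ the conditions $(\star)$ and \eqref{i:ratio} do not imply $D\le\hdim$. A counterexample is the function that equals $\hdim$ on totally disconnected compact sets and $n$ on all other compact sets. We do not know whether the implication holds for $n=1$.
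\end{remark}

\end{document}
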